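# Parallel wall theorems for all CAT(0) Coxeter cell complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristof-Tessier proved that a CAT(0) Coxeter cell complex has the Parallel Wall Property if it is bipodal and has a bound on the number of pairwise intersecting walls. We remove both hypotheses. We also prove that any two sufficiently distant walls are separated by a third. The constants depend only on the dimension and the largest polygon. Finally, when the valence is bounded, we show that the walls have bounded packing. In that case the dual cube complex has bounded valence, and hence finite dimension.

## 1. Introduction

A *Coxeter cell* is the Davis complex of a finite Coxeter group, realised as a Euclidean polytope with unit edges. A *CAT(0) Coxeter cell complex* is a CAT(0) polyhedral complex $X$ built from finitely many isometry types of Coxeter cells. A *midcell* of a cell is the fixed set of a reflection in its Coxeter group. Midcells fit together to form *walls*, and each wall cuts $X$ into two open halfspaces. A wall *separates* two sets if they lie in different halfspaces.

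Consider the following properties.

- **PW (Parallel Wall Property).** There is a constant $C$ such that any vertex at distance at least $C$ from a wall is separated from that wall by another wall.
- **BPI (Bounded Pairwise Intersections).** Families of pairwise intersecting walls have bounded size.

### Previous results

For Davis complexes of finitely generated Coxeter groups, PW is due to Brink and Howlett [BrH]. Niblo and Reeves [NR] showed that the dual cube complex is finite dimensional and locally finite. They conjectured that two distant walls are always separated by a third, and Caprace proved this [Ca].

Janzen and Wise [JW] and Hruska and Wise [HW] treated 2-dimensional complexes with a geometric group action. Kristof-Tessier [KT1] proved PW for all 2-dimensional complexes.

In higher dimensions, the best general result is [KT2, Theorem 1.1]: *if $X$ is bipodal and has BPI, then $X$ has PW.* Bipodality is a condition on walls that holds in Davis complexes but fails in general [KT2, §5]. That paper records the general case of PW as open. Kristof-Tessier and Przytycki [KTP] have since verified both hypotheses for blowups of Coxeter groups.

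### New results

Throughout, $X$ is a CAT(0) Coxeter cell complex of dimension at most $n$ whose 2-cells have at most $2m$ sides, where $m\ge2$. We write $d$ for the CAT(0) metric. The 1-skeleton is quasi-isometric to $X$ [BH, I.7.31], so using combinatorial distance only changes the constants. We assume no group action and no local finiteness unless stated.

**Theorem A.** *The complex $X$ has PW. More precisely, let $C=m^{2m^2(n+2)}$. If a point $x$ and a wall $W$ satisfy $d(x,W)\ge kC$ for an integer $k\geq 1$, then at least $k$ walls separate $x$ from $W$.*

**Theorem B.** *There is a constant $Q=Q(m,n)$ such that any two walls of $X$ at distance at least $Q$ are separated by a third wall.*

**Theorem C.** *Suppose that the vertices of $X$ have bounded valence. Then for every $R\ge0$ there is a bound on the size of a family of walls that are pairwise at distance at most $R$. In particular, $X$ has BPI.*

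Bounded valence cannot be weakened to local finiteness in Theorem C (Example 8.1).

Let $\widehat X$ be the CAT(0) cube complex dual to the walls of $X$.

**Corollary D.** *The complex $\widehat X$ is locally finite if and only if $X$ is. It has bounded valence if and only if $X$ does, and it is then finite dimensional.*

**Corollary E.** *Let $G$ act properly and cocompactly on $X$ by automorphisms.*

1. *$G$ acts properly on a finite dimensional CAT(0) cube complex of bounded valence.*
2. *Every subgroup of $G$ either contains a nonabelian free group or is virtually a finitely generated abelian group.*
3. *If $X$ is bipodal, then $G$ is biautomatic.*

Part 3 is [KTP, Corollary 2.15] with its BPI hypothesis removed.

### Method

Although $X$ may have no symmetries, a wall can be reflected in any wall that crosses it [KT2, §4]. Suppose that two disjoint walls pass near a point and cross a distant wall $W$ at the same non-right angle. We show that $W$ can be reflected in one of them and then in the other. The result is a "translate" of $W$ that separates the point from $W$ (Proposition 3.3). All three theorems follow from this construction.

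The principle that nested walls crossing another wall obliquely force Euclidean behaviour appears, for Coxeter groups, in [Ca]. Our Lemmas 2.2 and 2.4 are variants of angle inequalities in [KT2, §4]. The use of Ramsey's theorem in Section 4 follows [NR].

## 2. Walls, normals and angles

### Standard facts

We use the law of cosines and the first variation formula for CAT(0) spaces [BH, II.1.9, II.3.6]. The projection $\pi_Y$ to a closed convex set $Y$ is 1-Lipschitz and is constant on $[x,\pi_Y(x)]$. This segment makes an angle of at least $\pi/2$ with every direction in $Y$ [BH, II.2.4]. Hence
$$d(x,y)^2\ge d(x,\pi_Y(x))^2+d(\pi_Y(x),y)^2\qquad(y\in Y).\tag{1}$$
A continuous convex function with bounded sublevel sets on a complete CAT(0) space attains its minimum [Ba, §2.2].

We need the following facts about walls; see [HP, §4] and [KT2, Proposition 2.11, Corollary 2.12].

- A wall $W$ is closed and convex, and meets each cell in one midcell or not at all.
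- It has a neighbourhood isometric to $W\times(-\frac12,\frac12)$, and $X\setminus W$ has two components, both convex.
- The combinatorial distance between two vertices is the number of walls separating them.

A *coorientation* of $W$ labels its open halfspaces $W^+$ and $W^-$. We write $-W$ for the same wall with the opposite coorientation. Two walls *cross* if they are distinct and meet.

For cooriented walls, write $V<V'$ if $V'\subset V^+$ and $V\subset V'^-$. In that case $V'^+\subset V^+$ and $-V'<-V$. The relation $<$ is a strict partial order, and "chain" refers to this order.

### Normals

Let $z$ lie in the relative interior of a cell $Z$, and let $E_z$ be the Euclidean vector space parallel to $Z$. A neighbourhood of $z$ is isometric to a neighbourhood of the apex in the tangent cone $T_z$. This cone splits as $T_z=E_z\times\Lambda_z$, where $\Lambda_z$ is the cone on the link of $Z$. For $\xi,\eta\in T_z$ put
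$$\langle\xi,\eta\rangle=|\xi||\eta|\cos\angle(\xi,\eta)=\tfrac12\big(|\xi|^2+|\eta|^2-d(\xi,\eta)^2\big).$$
This expression is additive over the factors of a product of cones. Let $\log_z y\in T_z$ have length $d(z,y)$ and the direction of $[z,y]$. By the law of cosines, $\log_z$ is 1-Lipschitz.

Let $W$ be a cooriented wall through $z$. In any cell containing $z$, the reflection in the midcell of $W$ fixes $z$, so it preserves $Z$. It fixes no vertex, so its normal lies in $E_z$. Thus $W$ has a unit normal $n_W\in E_z$ pointing into $W^+$, and $T_zW=n_W^\perp\times\Lambda_z$. Define the 1-Lipschitz function
$$f^z_W(y)=\langle\log_z y,n_W\rangle .$$

**Sign rule.** *The function $f_W^z$ is positive on $W^+$, zero on $W$, and negative on $W^-$.*

This is clear near $z$. The product neighbourhood shows that a geodesic with a nontrivial subsegment in $W$ lies in $W$. A geodesic that leaves $W$ cannot return, by convexity. So the rule holds on all of $X$.

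If $V$ and $W$ cross, put $\langle V,W\rangle=\langle n_V,n_W\rangle$, computed at any $z\in V\cap W$. This is locally constant in $z$, hence constant, since $V\cap W$ is convex. Two distinct reflections of a finite Coxeter group lie in a parabolic subgroup of rank two. So $\langle V,W\rangle$ belongs to
$$\Gamma=\{\cos(j\pi/k):0<j<k\le m\}.$$
Set
$$A=m^2,\qquad \delta=2/m^3 .$$
Then $|\Gamma|<A$. Distinct elements of $\Gamma\cup\{\pm1\}$ differ by at least $\delta$. Indeed, in $\cos u-\cos v=2\sin\frac{u+v}2\sin\frac{v-u}2$, with $0\le u<v\le\pi$, the two sines are at least $1/m$ and $1/m^2$.

### Reflections

Let $V$ and $W$ cross, let $z\in V\cap W$, and let $c=\langle V,W\rangle$. Reflecting the midcell $W\cap Z$ in $V\cap Z$ gives another midcell. So there is a cooriented wall $M=r_VW$ through $z$ with normal $n_W-2c\,n_V$. It is independent of $z$, again by local constancy, and of the coorientation of $V$. The map $r_V$ is an involution on the cooriented walls crossing $V$, and
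$$f^z_M=f^z_W-2cf^z_V,\qquad \langle V,M\rangle=-c,\qquad \langle n_W,n_M\rangle=1-2c^2.\tag{2}$$
By the sign rule, $V\cap M=V\cap W$ and $V\cap M^\pm=V\cap W^\pm$.

### Angle estimates

If $V$ and $W$ cross and $z\in V\cap W$, then
$$T_z=\operatorname{span}(n_V,n_W)\times T_z(V\cap W).$$
We write $\xi=(\xi_1,\xi_0)$ for the corresponding components.

**Lemma 2.1.** *If $V$ and $W$ cross and $q\in V$, then $d(q,W)\ge\delta\, d(q,V\cap W)$.*

*Proof.* Let $z=\pi_{V\cap W}(q)$ and $\xi=\log_zq$. The angle property of projections gives $|\xi_0|^2=\langle\xi,(0,\xi_0)\rangle\le0$. So $\xi$ lies in $\operatorname{span}(n_V,n_W)$, and it is orthogonal to $n_V$. Therefore
$$d(q,W)\ge|f^z_W(q)|=\sqrt{1-\langle V,W\rangle^2}\;d(q,z)\ge\delta\,d(q,z).\qquad\square$$

**Lemma 2.2.** *Let $V$ and $W$ cross, and put $\kappa=-\langle V,W\rangle$. Let $a\in V\cap W^+$ and $b\in W\cap V^+$. Suppose that $z$ minimises $d(a,z)+d(z,b)$ over $V\cap W$. Then there is $s\in[0,1]$ such that*
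$$\cos\angle_z(a,b)=\kappa-(1+\kappa)s^2,\qquad d(a,z)-d(a,V\cap W)\le s^2d(a,z).$$

*Proof.* Let $\xi,\eta$ be the unit directions from $z$ to $a,b$. Then $\xi_1$ and $\eta_1$ are positive multiples of $n_W+\kappa n_V$ and $n_V+\kappa n_W$. Hence
$$\cos\angle_z(a,b)=\kappa|\xi_1||\eta_1|+\langle\xi_0,\eta_0\rangle.\tag{3}$$
First variation gives $\langle\xi_0,\zeta\rangle+\langle\eta_0,\zeta\rangle\le0$ for all $\zeta\in T_z(V\cap W)$. Taking $\zeta=\xi_0$ and $\zeta=\eta_0$, we get
$$\max\{|\xi_0|^2,|\eta_0|^2\}\le-\langle\xi_0,\eta_0\rangle\le|\xi_0||\eta_0|.$$
So $|\xi_0|=|\eta_0|=:s$ and $\langle\xi_0,\eta_0\rangle=-s^2$. Now (3) gives the first formula.

The map $y\mapsto(\log_zy)_1$ is 1-Lipschitz and vanishes on $V\cap W$. Thus $d(a,V\cap W)\ge\sqrt{1-s^2}\,d(a,z)\ge(1-s^2)d(a,z)$. $\square$

**Lemma 2.3.** *Let $V$ and $W$ cross. If $q\in V\cap W^-$ and $\pi_W(q)\in V^+$, then $\langle V,W\rangle>0$.*

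*Proof.* Put $p=\pi_W(q)$. Lemma 2.2, applied to $V$ and $-W$, gives $z\in V\cap W$ with $\cos\angle_z(q,p)\le\langle V,W\rangle$. Since $d(q,p)\le d(q,z)$ and $z\ne p$, the law of cosines gives $\cos\angle_z(q,p)>0$. $\square$

**Lemma 2.4.** *Let $W_1,W_2,W_3$ cross pairwise, with $W_j\cap W_k\subset W_i^+$ whenever $\{i,j,k\}=\{1,2,3\}$. Put $\varphi_{ij}=\arccos(-\langle W_i,W_j\rangle)$ and suppose that $\varphi_{12}\le\pi/2$. Then $\varphi_{12}+\varphi_{13}+\varphi_{23}\le\pi$.*

*Proof.* Fix $o\in X$ and $\varepsilon>0$. Choose $z_{ij}\in W_i\cap W_j$ to minimise the perimeter of the triangle they span plus $\varepsilon\, d(o,z_{12})$. By Lemma 2.2, the angles at $z_{13}$ and $z_{23}$ are at least $\varphi_{13}$ and $\varphi_{23}$.

Let $\xi,\eta$ be the unit directions of the two sides at $z_{12}$. First variation in the direction $\xi_0$ gives $\langle\xi_0,\eta_0\rangle\le\varepsilon$. Formula (3) does not use minimality, and $\cos\varphi_{12}\ge0$. So the angle at $z_{12}$ has cosine at most $\cos\varphi_{12}+\varepsilon$. The three angles sum to at most $\pi$. Let $\varepsilon\to0$. $\square$

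## 3. Translating a wall

**Proposition 3.1.** *Let $V$ and $V'$ both cross $W$, with*
$$V'\cap W\subset V^+,\qquad V\cap W\subset V'^-.\tag{4}$$
*Suppose that $c=\langle V,W\rangle\le c'=\langle V',W\rangle$. Let $q\in V\cap W^-$ and $q'\in V'\cap W^-$ satisfy $d(q,q')\le D$. Then there are $z\in V\cap W$ and $z'\in V'\cap W$ such that*
$$(1-c^2)\,d(z,z')+(c'-c)\,d(q',z')+(1+c)\,e+(1-c')\,e'\le 2D,\tag{5}$$
*where $e=d(q,z)-d(q,V\cap W)$ and $e'=d(q',z')-d(q',V'\cap W)$.*

*Proof.* Choose $z,z'$ to minimise $d(q,z)+d(z,z')+d(z',q')$. Call these three lengths $r,\ell,r'$; all are positive. Let $\theta=\angle_z(q,z')$ and $\theta'=\angle_{z'}(q',z)$. Apply Lemma 2.2 to $(V,-W)$ and to $(-V',-W)$. This gives $s,s'$ with
$$\cos\theta=c-(1+c)s^2,\quad \cos\theta'=-c'-(1-c')s'^2,\quad e\le rs^2,\quad e'\le r's'^2 .$$
By the law of cosines,
$$d(q,z')^2\ge r^2+\ell^2-2r\ell\cos\theta,\qquad d(q',z)^2\ge r'^2+\ell^2-2r'\ell\cos\theta'.\tag{6}$$
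On the other hand, Reshetnyak's quadrilateral inequality gives
$$d(q,z')^2+d(q',z)^2\le r^2+r'^2+2D\ell .$$
(In the plane this is Cauchy–Schwarz, and it passes to CAT(0) spaces by the four-point condition [BH, II.1.11].) Combining these and dividing by $2\ell$ gives $\ell\le D+r\cos\theta+r'\cos\theta'$. Hence
$$\ell+(c'-c)r'+(1+c)e+(1-c')e'\le D+c(r-r').\tag{7}$$

If $c\ge0$, then (6) gives $r'+D\ge d(q,z')\ge r-\ell\cos\theta\ge r-c\ell$. If $c<0$, it gives $r+D\ge d(q',z)\ge r'-\ell\cos\theta'\ge r'+c\ell$. In both cases $c(r-r')\le|c|D+c^2\ell$. Substituting into (7) proves (5). $\square$

A *$D$-slab* is a quadruple $(V,V',q,q')$ with $V<V'$, $q\in V$, $q'\in V'$ and $d(q,q')\le D$. Its *reverse* is the $D$-slab $(-V',-V,q',q)$. Whenever $D$ is given, we put
$$\lambda=3D/\delta .$$

**Corollary 3.2.**

*(a) If $V,V'$ cross $W$, satisfy (4), and have $\langle V,W\rangle=\langle V',W\rangle$, then $V<V'$.*

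*For (b) and (c), let $(V,V',q,q')$ be a $D$-slab, and let $W$ cross $V$ and $V'$, with $q,q'\in W^-$.*

*(b) If $\langle V,W\rangle<\langle V',W\rangle$, then $d(q,V\cap W)$ and $d(q',V'\cap W)$ are both less than $\lambda$.*

*(c) If $\langle V,W\rangle=\langle V',W\rangle$, then the points of Proposition 3.1 satisfy $d(z,z')+e+e'\le2D/\delta$. Moreover, $|d(q,V\cap W)-d(q',V'\cap W)|\le\lambda$.*

*Proof.* (a) Suppose that $q\in V\cap V'$. By (4), $q\notin W$, so after reversing $W$ if necessary we have $q\in W^-$. Apply (5) with $q'=q$ and $D=0$. It gives $z=z'$, contradicting (4). So $V$ and $V'$ are disjoint, and (4) gives $V<V'$.

(b) Apply (5) to the slab and to its reverse.

(c) The first bound is immediate from (5). For the second, $d(q,V\cap W)\le D+d(q',V'\cap W)+e'+d(z,z')$, and symmetrically. $\square$

Fix a $D$-slab $(V,V',q,q')$. Call a cooriented wall $W$ *oblique* for it if

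- $W$ crosses $V$ and $V'$,
- $q,q'\in W^-$, and
- $\langle V,W\rangle=\langle V',W\rangle\ne0$.

For such a wall, put
$$\rho(W)=\min\{d(q,V\cap W),\ d(q',V'\cap W)\}.$$

**Proposition 3.3 (Translation).** *Let $W$ be oblique, with $c=\langle V,W\rangle$ and $\rho(W)\ge2\lambda$. Then the wall*
$$\tau W=\begin{cases}r_Vr_{V'}W&\text{if }c>0,\\ r_{V'}r_VW&\text{if }c<0\end{cases}$$
*is defined and oblique, and*
$$\langle V,\tau W\rangle=c,\qquad \tau W<W,\qquad \rho(\tau W)\ge\rho(W)-2\lambda .$$
*The map $\tau$ is injective.*

*Proof.* Reversing the slab changes the sign of $c$, so we may assume that $c>0$.

*Step 1: one reflection.* Assuming only that $\rho(W)\ge\lambda$, we show that $M=r_{V'}W$ is oblique, with $\langle V,M\rangle=-c$ and $\rho(M)\ge\rho(W)-\lambda$.

We have $V'\cap M=V'\cap W$, $\langle V',M\rangle=-c$ and $q'\in M^-$. Lemma 2.1 gives $d(q',M)\ge\delta\lambda>D$, so $q\in M^-$. At a point $z\in V'\cap W$ we have $f^z_M=f^z_W-2cf^z_{V'}$, and $f^z_{V'}$ is negative on $V$. The sign rule therefore gives
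$$V\cap W\subset M^+,\qquad V\cap M\subset W^-,\qquad W\cap M=W\cap V'\subset V^+.\tag{8}$$
In particular, $V$ has points on both sides of $M$, so $M$ crosses $V$. Since $d(q',V'\cap M)\ge\lambda$, Corollary 3.2(b) gives
$$\langle V,M\rangle\ge\langle V',M\rangle=-c.$$

For the opposite inequality, put $\alpha=\arccos c<\pi/2$. By (8), Lemma 2.4 applies to $(V,-W,M)$. By (2), the three angles are $\alpha$, $\pi-2\alpha$ and $\arccos(-\langle V,M\rangle)$. The last is therefore at most $\alpha$, which means that $\langle V,M\rangle\le-c$.

Thus $M$ is oblique. Corollary 3.2(c) gives $\rho(M)\ge d(q',V'\cap M)-\lambda\ge\rho(W)-\lambda$.

*Step 2: the second reflection.* Now let $\rho(W)\ge2\lambda$, so that $\rho(M)\ge\lambda$. Apply Step 1 to $M$ and the reversed slab. It shows that $U=r_VM=\tau W$ is oblique, with $\langle V,U\rangle=c$ and $\rho(U)\ge\rho(W)-2\lambda$.

On $V$, the walls $U$ and $M$ have the same positive, zero and negative sets. So (8) gives $W\cap V\subset U^+$ and $U\cap V\subset W^-$. Corollary 3.2(a), applied to the two walls $U,W$ crossing $V$, gives $U<W$.

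Finally, $\tau$ preserves $c$ and reflections are involutions, so $\tau$ is injective. $\square$

In particular, if $\rho(W)\ge2k\lambda$, we obtain a chain $\tau^kW<\dots<\tau W<W$. Each of the $k$ new walls separates $q$ from $W$.

## 4. Long segments cross long chains

BPI can fail in $X$. We show that it does hold among the walls separating two given points, with a uniform bound.

We will use Corollary 3.2(a) inside a nonempty intersection $Y$ of walls. Such a $Y$ is a complete CAT(0) space. Its tangent cones are $E_z^Y\times\Lambda_z$, where $E_z^Y\subset E_z$ is the orthogonal complement of the normals of the walls defining $Y$. If a wall $V$ meets $Y$ without containing it, then $V\cap Y$ obeys the sign rule in $Y$, with $n_V$ replaced by its normalised projection to $E_z^Y$.

Say that $V$ and $W$ *cross in $Y$* if they meet in $Y$ and their projected normals are linearly independent. The inner product of these normals is determined by the Gram matrix of $V$, $W$ and the walls defining $Y$. The proofs of Lemma 2.2, Proposition 3.1 and Corollary 3.2(a) use only this structure; they use neither reflections nor the set $\Gamma$. So those statements hold in $Y$.

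**Lemma 4.1.** *Let $V_1,\dots,V_k$ cross pairwise, with $\langle V_i,V_j\rangle=c$ for all $i\ne j$. Suppose that there are points $x\in\bigcap V_i^-$ and $y\in\bigcap V_i^+$. Then $k\le n$.*

*Proof.* If a subfamily has a common point $z$, then its normals at $z$ are linearly independent. Indeed, their Gram matrix has $1$ on the diagonal and $c<1$ elsewhere, so the coefficients of any linear relation are all equal. They must be zero, because $\sum f^z_{V_i}(y)>0$.

It therefore suffices to show that $\bigcap V_i\ne\emptyset$. We induct on $k$, the cases $k\le2$ being clear. Let $k\ge3$ and suppose that the intersection is empty. By induction, $Y_i=\bigcap_{j\ne i}V_j$ is nonempty. It is convex and misses $V_i$, so it lies on one side of $V_i$.

Suppose that $Y_i\subset V_i^+$ for every $i$. Starting from $x_0=x$, we construct points
$$x_i\in V_1\cap\dots\cap V_i\cap V_{i+1}^-\cap\dots\cap V_k^-.$$
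Join $x_{i-1}$ to a point of $Y_i$, and let $x_i$ be the interior point where this segment meets $V_i$. The segment lies in $V_j$ for $j<i$. For $j>i$, it lies in $V_j^-$ apart from its endpoint. So $x_i$ is as required. But then $x_k\in\bigcap V_i$, a contradiction. Using $y$ instead of $x$ rules out the case where $Y_i\subset V_i^-$ for every $i$.

After renumbering, we therefore have $Y_1\subset V_1^+$ and $Y_2\subset V_2^-$. Let $Y=V_4\cap\dots\cap V_k$, with $Y=X$ if $k=3$. By the first paragraph, $V_1$ and $V_2$ both cross $V_3$ in $Y$. Their inner products with $V_3$ in $Y$ are equal, by the symmetry of the Gram matrix. The inclusions $Y_1\subset V_1^+$ and $Y_2\subset V_2^-$ are exactly (4). So Corollary 3.2(a) in $Y$ gives $V_1\cap V_2\cap Y=\emptyset$. This set is $Y_3$, a contradiction. $\square$

Put
$$B=A^{A(n+1)},\qquad N=mn^2 .$$
By the classification of finite Coxeter groups, a cell of $X$ has at most $N$ midcells. Consequently its diameter is also at most $N$.

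**Lemma 4.2.** *Let $a,b\in X$, and coorient the walls separating them towards $b$.*

*(a) Any $KB$ of these walls include a chain of $K$ walls.*

*(b) If $d(a,b)\ge KB+4N$, then a chain of $K$ walls separates $a$ from $b$.*

*Proof.* (a) Any two of these walls either cross or are comparable. Colour the crossing pairs by their inner products, using fewer than $A$ colours. By the standard Ramsey bound, $B$ pairwise crossing walls would include $n+1$ with all inner products equal. This contradicts Lemma 4.1. So there is no antichain of size $B$, and Dilworth's theorem gives the claim.

(b) Choose cells containing $a$ and $b$, and a vertex in each. At least $d(a,b)-2N$ walls separate these vertices. At most $2N$ of them meet one of the two cells, and the others separate $a$ from $b$. Apply (a). $\square$

## 5. Proof of Theorem A

Let $D=AB+4N$ and $\lambda=3D/\delta$. Since $4N\le AB$, we have
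$$D+2\lambda=(1+3m^3)D\le 8m^{2m^2(n+1)+5}\le C.$$
Suppose that $d(x,W)\ge kC$. Coorient $W$ so that $x\in W^-$, and let $p=\pi_W(x)$. Let $I_1,\dots,I_k$ be consecutive subsegments of $[x,p]$ of length $D$, starting at $x$. By Lemma 4.2, the endpoints of each $I_i$ are separated by a chain of $A$ walls, cooriented towards $p$. Each wall of this chain meets $[x,p]$ in a single point, which is interior to $I_i$.

If each of the $k$ chains contains a wall disjoint from $W$, then these are $k$ distinct walls separating $x$ from $W$.

Otherwise, all $A$ walls of some chain cross $W$. By Lemma 2.3, their inner products with $W$ are positive. Since $|\Gamma|<A$, two of them, $V<V'$, have the same inner product with $W$. Let $q,q'$ be the points where they meet $[x,p]$. Then $W$ is oblique for the $D$-slab $(V,V',q,q')$, and
$$\rho(W)\ge kC-kD\ge2k\lambda.$$
By Proposition 3.3, the $k$ distinct walls $\tau W,\dots,\tau^kW$ separate $q$ from $W$. Each meets $[x,p]$ exactly once, between $q$ and $p$. So each also separates $x$ from $W$. $\square$

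## 6. Proof of Theorem B

Fix two walls at distance $L>0$ that are not separated by any wall. We bound $L$ in terms of $m$ and $n$. We will translate the two walls towards each other in turn, and show that an inner product increases strictly at each turn.

Let $R\ge1$ and $c\ge0$. An *$(R,c)$-configuration* consists of a labelling of the two walls as $W,W'$, cooriented so that $W<W'$, together with a point $o$ and a chain
$$W<V_1<\dots<V_A,$$
subject to the following conditions:

1. The walls $W,V_1,\dots,V_A$ are all within distance $R$ of $o$, and $d(o,W')\le RL$.
2. Each $V_i$ crosses $W'$, and $\langle V_i,W'\rangle>c$.

**Claim 1.** *Let $R_0=ABC+1$. If $L>R_0$, then an $(R_0,0)$-configuration exists.*

*Proof.* Label and coorient the walls so that $W<W'$. Choose $o\in W$ with $d(o,W')\le L+1$, and put $p=\pi_{W'}(o)$. Let $x\in[o,p]$ be at distance $R_0$ from $o$. Then
$$d(x,W)\ge L-d(x,W')\ge ABC.$$
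By Theorem A, at least $AB$ walls separate $x$ from $W$. By Lemma 4.2(a), they include a chain $V_1<\dots<V_A$, cooriented towards $x$.

Each $V_i$ meets the open segment $(o,x)\subset W^+$, so $W<V_i$ and $d(o,V_i)\le R_0$. Also $p\in V_i^+$. Since $V_i$ does not separate $W$ from $W'$, it crosses $W'$. Lemma 2.3 gives $\langle V_i,W'\rangle>0$. $\square$

**Claim 2.** *For each $R\geq1$ there are $R'$ and $L_0$, depending only on $R,m,n$, with the following property. If $L\ge L_0$ and an $(R,c)$-configuration exists, then an $(R',c')$-configuration exists for some $c'\in\Gamma$ with $c'>c$.*

*Proof.* Below, "large" means large in terms of $R,m,n$.

Two of the $V_i$, say $V<V'$, have the same inner product $c'>c\geq 0$ with $W'$. Choose $w\in W$, $q\in V$ and $q'\in V'$ within distance $R$ of $o$. Put $D=2R$ and $\lambda=3D/\delta$. If $L>D$, then $q,q'\in W'^-$. So $W'$ is oblique for the $D$-slab $(V,V',q,q')$, and $\rho(W')\ge L-D$.

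Let $y=\pi_{V\cap W'}(q)$ and $r=d(q,y)$. By Lemma 2.1,
$$L-D\le r\le(RL+R)/\delta .\tag{9}$$
For large $L$, the translates $U_j=\tau^jW'$ exist for $1\le j\le A$, and $U_A<\dots<U_1<W'$. Put $R_1=(2A+1)\lambda$. Proposition 3.3 and Corollary 3.2(c) give
$$d(q,V\cap U_j)\ge r-R_1 .\tag{10}$$
The wall $U_j$ meets the segment $[q,y]\subset V$ at a point $y_j$. By (10), $d(y_j,y)\le R_1$.

Fix $j$ and write $U=U_j$. By (9), (10) and Lemma 2.1, we have $d(q,U)>D$ for large $L$. Hence $w\in U^-$. Since $W'\subset U^+$ and $U$ does not separate $W$ from $W'$, the wall $U$ crosses $W$. Apply Corollary 3.2(b) to the $D$-slab $(W,V,w,q)$ and the wall $U$. By (9) and (10), for large $L$ it gives
$$\langle W,U\rangle\ge\langle V,U\rangle=c'.$$

Suppose that equality holds, and put $t=d(q,V\cap U)\le r$. Corollary 3.2(c) gives a point $z\in V\cap U$ with $d(z,W)\le\lambda$ and $d(q,z)\le t+\lambda$. Both $z$ and $y_j$ lie in $V\cap U$, within distance $t+R_1$ of $q$. By (1), both are within distance $\sqrt{2rR_1+R_1^2}$ of $\pi_{V\cap U}(q)$. Therefore
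$$L\le d(y,W)\le R_1+2\sqrt{2rR_1+R_1^2}+\lambda .$$
By (9), the right side is $O(\sqrt L)$, so this is impossible for large $L$. Thus $\langle W,U_j\rangle>c'$ for every $j$.

Now exchange the roles of the two walls and reverse the coorientations. We have $-W'<-W$ and
$$-W'<-U_1<\dots<-U_A.$$
All walls of this chain are within distance $R_1$ of $y$, and $d(y,W)\le r+D$. By (9), this chain and the point $y$ form an $(R',c')$-configuration, for a suitable $R'$ depending only on $R,m,n$. $\square$

If $L$ is sufficiently large in terms of $m$ and $n$, we can apply Claim 1 and then apply Claim 2 a total of $A$ times. This produces $A$ distinct elements of $\Gamma$, although $|\Gamma|<A$. Theorem B follows. $\square$

## 7. Proof of Theorem C

Assume that $X$ has bounded valence. A wall that meets the closed ball $\overline B(x,t)$ is dual to an edge contained in $\overline B(x,t+N)$. The 1-skeleton is quasi-isometric to $X$, so there is an integer $b(t)$ such that every closed ball of radius $t$ meets at most $b(t)$ walls.

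Fix $R\geq0$ and set
$$h=b(R+1),\qquad i_0=b(1)+1,\qquad K=i_0+2A+h,$$
$$T=KB+4N,\qquad D=2T,\qquad\lambda=3D/\delta .$$
Let $\mathcal F$ be a finite family of walls that are pairwise at distance at most $R$. Define
$$\Phi(y)=\sum_{W\in\mathcal F}d(y,W),$$
and choose $x$ with $\Phi(x)\le\inf\Phi+1$. We will show that if $\mathcal F$ were very large, then projecting $x$ to a suitable wall would lower $\Phi$ by more than $1$.

Call $W\in\mathcal F$ *far* if $d(x,W)>T+\lambda$. Coorient each far wall so that $x\in W^-$. By Lemma 4.2, we may assign to each far $W$ a chain of $K$ walls separating the endpoints of the initial segment of length $T$ of $[x,\pi_W(x)]$. We coorient this chain away from $x$.

At most $b(T+\lambda)$ members of $\mathcal F$ are not far, and at most $b(T)^K$ chains occur. It therefore suffices to fix one such chain $V_1<\dots<V_K$ and to bound the set $\mathcal G\subset\mathcal F$ of walls to which it is assigned. Choose points $q_i\in V_i\cap\overline B(x,T)$.

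Call $W\in\mathcal F$ *exceptional* if it is not far, or if it crosses at least $A$ of the $V_i$ with nonzero inner product.

**Step 1. There are at most $P=b(T+\lambda)+2hK^2\,b(T+2\lambda)$ exceptional walls.**

A far exceptional wall is oblique for one of the $D$-slabs $(V_i,V_j,q_i,q_j)$ with $i<j$. Fix one such slab. To each far $W\in\mathcal F$ that is oblique for it, apply $\tau$ repeatedly until $\rho<2\lambda$. The process stops, because the translates are distinct and only finitely many walls separate $q_i$ from $W$.

The final wall meets $\overline B(x,T+2\lambda)$, so there are at most $2b(T+2\lambda)$ possibilities for it as a cooriented wall. Suppose that two members of $\mathcal F$ have the same final wall. Since $\tau$ is injective, one is an iterated translate of the other. So the members with a given final wall form a chain.

A chain in $\mathcal F$ has at most $h$ members, because a segment of length at most $R+1$ from its first wall to its last meets them all. Summing over the slabs gives the bound.

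If every member of $\mathcal G$ is exceptional, then $|\mathcal G|\le P$. So assume that some $W_0\in\mathcal G$ is not exceptional.

**Step 2. Every $W\in\mathcal F$ meets $V_{i_0+A}^+$.**

By Lemma 2.3, each $V_i$ that meets $W_0$ has positive inner product with it. So fewer than $A$ of the $V_i$ meet $W_0$. Since $\pi_{W_0}(x)\in V_K^+$ and $W_0$ is connected, it follows that $W_0\subset V_{K-A}^+=V^+_{i_0+A+h}$.

Join $W$ to $W_0$ by a segment of length at most $R+1$. It cannot meet all of the $h+1$ walls $V_{i_0+A},\dots,V_{i_0+A+h}$. Hence its endpoint in $W$ lies in $V_{i_0+A}^+$.

Now put $U=V_{i_0}$. Let $\pi$ be the projection to the closed halfspace $U\cup U^+$, and let $x'=\pi(x)=\pi_U(x)$. The segment $[x,x']$ meets at least $i_0>b(1)$ walls, so
$$1<d(x,x')\le T.$$

**Step 3. If $W\in\mathcal F$ is not exceptional, then $d(x',W)\le d(x,W)$.**

Let $p=\pi_W(x)$. We have $x'\in W^-$ and $d(x',\pi(p))\le d(x,p)$. So it suffices to show that $\pi(p)\notin W^-$.

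Suppose that $\pi(p)\in W^-$. Then $\pi(p)\neq p$, so $p\in U^-$ and $\pi(p)=\pi_U(p)$. By Step 2, $W$ crosses each of $V_{i_0},\dots,V_{i_0+A}$. Lemma 2.3, applied to the walls $-W$ and $U$ and the point $p$, gives $\langle U,W\rangle<0$. Since $W$ is far, Corollary 3.2(b) gives
$$\langle V_i,W\rangle\le\langle U,W\rangle<0\qquad(i_0\le i\le i_0+A).$$
So $W$ is exceptional, a contradiction.

**Step 4. If $W\in\mathcal G$, then $d(x',W)\le d(x,W)-1/(2T)$.**

Let $q$ be the point where $U$ meets $[x,\pi_W(x)]$. Then $d(x,q)\le T$, and (1) gives $d(x',q)^2\le d(x,q)^2-1$. Hence $d(x',q)\le d(x,q)-1/(2T)$. Since $d(x,W)=d(x,q)+d(q,W)$, the claim follows.

**Conclusion.** Moving from $x$ to $x'$ increases the distance to each exceptional wall by at most $T$. Steps 1, 3 and 4 give
$$-1\le\Phi(x')-\Phi(x)\le PT-\frac{|\mathcal G|}{2T}.$$
Thus $|\mathcal G|\le2T(PT+1)$, which proves Theorem C. $\square$

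## 8. The dual cube complex

We recall Sageev's construction, following [HW]. A vertex of $\widehat X$ is a choice $\sigma$ of one halfspace $\sigma(W)$ for every wall $W$, subject to two conditions. The chosen halfspaces must intersect pairwise, and all but finitely many of them must contain a given vertex $x$ of $X$. Two vertices are adjacent if they differ on exactly one wall. The graph $X^{(1)}$ embeds isometrically and equivariantly in $\widehat X^{(1)}$.

*Proof of Corollary D.* The "only if" statements follow from this embedding. For the converses, fix a vertex $\sigma$ of $\widehat X$, and let $\mathcal E$ be the set of walls corresponding to the edges at $\sigma$. If $W\in\mathcal E$ and $U\ne W$, then $\sigma(U)$ meets both halfspaces of $W$. By convexity, $\sigma(U)$ meets $W$.

Suppose that exactly $k$ of the halfspaces chosen by $\sigma$ miss $x$. If $U$ separates $x$ from some $W\in\mathcal E$, then $x\notin\sigma(U)$. So at most $k$ walls separate $x$ from $W$, and Theorem A gives $d(x,W)<(k+1)C$. If $X$ is locally finite, then $\mathcal E$ is therefore finite. (That PW implies local finiteness is also shown in [KT2, §3].)

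Next, no wall $U$ separates two members of $\mathcal E$, since $\sigma(U)$ meets both. By Theorem B, the members of $\mathcal E$ are pairwise at distance at most $Q$. If $X$ has bounded valence, Theorem C bounds $|\mathcal E|$ independently of $\sigma$. Finally, the dimension of a cube complex is at most its maximal valence. $\square$

*Proof of Corollary E.* The complex $X$ has bounded valence, and hence so does $\widehat X$. The action on $\widehat X$ is proper because $X^{(1)}$ embeds isometrically and equivariantly. This proves part 1.

Sageev and Wise [SW] prove the alternative in part 2 for every group that acts properly on a finite dimensional CAT(0) cube complex and has a bound on the orders of its finite subgroups. The group $G$ has such a bound by [BH, II.2.8].

By [KTP, Corollary 2.15], a group acting geometrically on a bipodal CAT(0) Coxeter cell complex with BPI is biautomatic. Theorem C supplies BPI, which proves part 3. $\square$

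**Example 8.1.** For $k\ge3$, let $\Sigma_k$ be the Davis complex of the Coxeter group on $k$ generators with all $m_{st}=3$. It is a locally finite CAT(0) 2-complex of hexagons, and the $k$ walls adjacent to a vertex cross pairwise. For each $k$, glue $\Sigma_k$ by one vertex to the $k$-th vertex of a ray. The result is a locally finite CAT(0) Coxeter cell complex with $n=2$ and $m=3$ that fails BPI. Thus Theorem C does not extend to all locally finite complexes, although Theorems A and B apply to this example.
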